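# Mixed non-Gaussian processes: the innovation problem beyond semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=B+G$, where $B$ is a Brownian motion and $G$ is an independent process. The innovation of $X$ is known to generate its filtration when $G$ has finite energy, and when $G$ is Gaussian with a sufficiently compact covariance operator. We prove a criterion that requires neither finite energy nor Gaussianity. It holds for every log-concave $G$ whose covariance operator lies in some Schatten class, and for random series with independent coefficients. The process $X$ need not be a semimartingale, and its law can be singular to all Gaussian measures. We also show that Shepp's equivalence criterion and Cheridito's threshold $H=3/4$ hold for all log-concave processes, and we find a second threshold at $H=2/3$.

## 1. Introduction

Consider a signal observed in Brownian noise,
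$$X_t=B_t+G_t,\qquad t\in[0,T], \tag{1.1}$$
with $G$ independent of the Brownian motion $B$. Removing from each increment of $X$ its best prediction leaves a Brownian motion $\overline B$, the *innovation*. The innovation problem of Kailath and Frost asks whether $X$ can be recovered causally from $\overline B$, that is, whether $\mathcal F^X_t=\mathcal F^{\overline B}_t$.

Positive answers come from two separate theories. Nonlinear filtering allows any distribution of $G$, but needs a differentiable signal. Its basic result is due to Allinger and Mitter [1], who assume $\mathbb E\int_0^T\dot G_t^2\,dt<\infty$.

The linear theory allows rough signals, but needs them to be Gaussian. Its standard example is the fractional Brownian motion (fBm) $G=B^H$ with $H\in(\frac12,1)$. Cheridito [10] proved that $B+B^H$ is then a semimartingale exactly for $H>\frac34$. Cai, Chigansky and Kleptsyna [8] constructed a canonical innovation on both sides of this threshold, and more generally for Gaussian signals with weakly singular covariance kernels.

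Neither theory applies to a signal that is both rough and non-Gaussian. In general there is then no likelihood ratio with respect to the Wiener measure, and the optimal predictor is not linear. The conclusion itself can also fail (Example 2.2).

The main result of this paper is an innovation theorem for such signals. Its hypothesis is a compactness condition on an operator-valued martingale attached to the filter, and we verify it for two large classes. One consequence is that the filtration of $X$ is Brownian whenever $G$ is log-concave and has a weakly singular covariance kernel. For log-concave signals we also decide when the law of $X$ is equivalent to the Wiener measure.

The results are stated in Section 2, and the tools are collected in Section 3. Sections 4–7 contain the proofs.

## 2. The main results

### 2.1. Background

Throughout, $G$ is continuous, centered and square integrable, with $G_0=0$. Natural filtrations are completed, and $\mu^X$ is the law of $X$ on the space $C_0$ of continuous paths starting at zero.

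Let $\mathsf H=L^2([0,T])$, with norm $|\cdot|$, and put $Jv(t)=\int_0^tv(s)\,ds$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the norm of the Schatten class $\mathfrak S_p$, where $1\le p<\infty$. A bounded operator $K$ on $\mathsf H$ is the *covariance operator* of $G$ if
$$\mathbb E\,G_sG_t=\langle K\mathbf 1_{[0,s]},\mathbf 1_{[0,t]}\rangle .$$

For Gaussian $G$, Shepp [30] proved that $\mu^X\sim\mu^B$ if $K$ exists and belongs to $\mathfrak S_2$, and that $\mu^X\perp\mu^B$ otherwise. The corresponding canonical representation is due to Hitsuda [19] and Kailath [21]. In [8] it is extended, with explicit formulas, to kernels satisfying
$$|K(s,t)|\le C(1+|s-t|^{-\alpha}),\qquad 0\le\alpha<1. \tag{2.1}$$
Some iterate of such a kernel is bounded, so $K\in\mathfrak S_p$ for some $p$. The factorization theorem of Gohberg and Krein [17] covers Gaussian signals with $K$ in any $\mathfrak S_p$, and even in the Macaev ideal. Boundedness of $K$ is not enough, by Larson's similarity theorem for nests [23].

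For non-Gaussian signals see the survey [18] and the entropy criterion in [31]. These results concern observations with an absolutely continuous drift.

### 2.2. A nonlinear canonical representation

Let $\mathcal D_n$ be the partition of $[0,T]$ into $2^n$ equal intervals. Let $\mathsf H_n$ be the space of step functions on $\mathcal D_n$, let $\Pi_n$ be the orthogonal projection onto it, and put $\Pi_n^\perp=I-\Pi_n$. The existence of the innovation depends only on second moments.

**Proposition 2.1.** *If $K\in\mathfrak S_p$ for some $p$, there is an $\mathcal F^X$-Brownian motion $\overline B$ such that, at dyadic times $t$,*
$$\overline B_t=X_t-\lim_{k\to\infty}\sum_{[s,s']\in\mathcal D_k,\ s'\le t}\mathbb E\big(G_{s'}-G_s\mid\mathcal F^X_s\big)\qquad\text{in }L^2. \tag{2.2}$$
*The quadratic variation of $X-\overline B$ along $(\mathcal D_k)$ vanishes.*

Thus $X$ is a Dirichlet process in the sense of Föllmer [15], and $\overline B$ is its unique martingale part. Second moments do not decide whether $\overline B$ generates the filtration.

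**Example 2.2.** Let $H\in(\frac12,\frac34]$ and $G=\eta B^H$, where $\eta$ is independent of $(B,B^H)$ and equals $0$ or $\sqrt2$ with equal probabilities. Then $G$ has the covariance of fBm. By Shepp's theorem, the laws of $B$ and $B+\sqrt2B^H$ are singular on every interval $[0,t]$. Hence $\eta$ is $\mathcal F^X_t$-measurable for all $t>0$. By Blumenthal's law, no Brownian motion generates $\mathcal F^X$.

Let $\dot G_n\in\mathsf H_n$ be the derivative of the polygon that interpolates $G$ on $\mathcal D_n$. A *regularization* of $G$ is a sequence of bounded random vectors $h_n\in\mathsf H_n$ such that $(G,h_n)$ is independent of $B$ and $|h_n-\dot G_n|\to0$ in probability. The bounds may depend on $n$. Put
$$X^n=B+Jh_n,\qquad \mathcal F^n_t=\mathcal F^{X^n}_t .$$
This is an elementary filtering model. If $W^n$ is its innovation, then $X^n=\Psi_n(W^n)$, where $\Psi_n$ is the solution map of an equation with Lipschitz drift (Section 3.1).

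Let $A^n_t=\operatorname{Cov}(h_n\mid\mathcal F^n_t)$, and let $Q^n_t$ be the operator-valued quadratic variation of the martingale $\mathbb E(h_n\mid\mathcal F^n_t)$. Define
$$M_n=A^n_T+Q^n_T .$$

**Theorem 2.3.** *Let $K\in\mathfrak S_p$. Suppose that for some regularization and some $r>1$,*
$$\sup_n\mathbb E\|M_n\|_p^r<\infty,\qquad \lim_{k\to\infty}\sup_n\mathbb E\|\Pi_k^\perp M_n\Pi_k^\perp\|_p^r=0. \tag{2.3}$$
*Then $\mathcal F^X_t=\mathcal F^{\overline B}_t$ for all $t\in[0,T]$. The inverse of (2.2) is*
$$X=\lim_{n\to\infty}\Psi_n(\overline B),\qquad\text{uniformly in probability.} \tag{2.4}$$
*In particular, every $\mathcal F^X$-martingale is a constant plus a stochastic integral with respect to $\overline B$.*

**Remark 2.4.** 1. The process $A^n_t+Q^n_t$ is a martingale with mean $\operatorname{Cov}(h_n)$. In a Gaussian model it is constant. Condition (2.3) is therefore a nonlinear form of the condition $K\in\mathfrak S_p$.

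2. Condition (2.3) holds for $G=Ju$ whenever $\mathbb E|u|^{2p}<\infty$ for some $p>1$. To see this, take $h_n=\mathbf 1_{\{|u|\le n\}}\Pi_nu$ and $\Xi=h_n\otimes h_n$ in Lemma 3.2. Up to this slightly higher moment, the theorem contains the result of [1].

A process is *log-concave* if all its finite-dimensional distributions are log-concave, possibly on affine subspaces. This class contains all Gaussian processes. It is preserved by linear maps, independent sums, weak limits, conditioning on convex sets, and reweighting by $e^{-V}$ with $V$ convex.

**Theorem 2.5.** *The hypotheses of Theorem 2.3 hold, with a possibly larger $p$, in each of the following cases.*

*(a) The process $G$ is log-concave and $K\in\mathfrak S_p$ for some $p$.*

*(b) The process $G$ is a random series*
$$G_t=\sum_j\sqrt{\lambda_j}\,\xi_j\int_0^te_j(s)\,ds,\qquad \sum_j\lambda_j^p<\infty\ \text{ for some }p.$$
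*Here $\sum_je_j\otimes e_j$ is a bounded operator on $\mathsf H$, and the $\xi_j$ are independent and centered, with $\sup_j\mathbb E|\xi_j|^k<\infty$ for every $k$.*

**Remark 2.6.** 1. Part (a) gives the equality of filtrations of [8, Theorem 2.2] for all log-concave signals satisfying (2.1). Part (b) covers Fourier and wavelet series, and the coefficients may be discrete.

2. The results on log-concave signals use the recent solution of the Kannan–Lovász–Simonovits (KLS) problem, stated in (3.7). Theorem 2.3 and part (b) do not use it.

3. We do not know whether part (a) extends to the Macaev ideal. Fractional covariances with $H\le\frac12$ are also outside its scope.

### 2.3. Equivalence relations

Let $\widetilde X$ be the centered Gaussian process with the same covariance as $X$.

**Theorem 2.7.** *Let $G$ be log-concave.*

*(i) If $K\in\mathfrak S_3$, then $\mu^X\sim\mu^{\widetilde X}$.*

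*(ii) Every Gaussian measure on $C_0$ that is singular to $\mu^{\widetilde X}$ is singular to $\mu^X$.*

*(iii) If $K$ exists and belongs to $\mathfrak S_2$, then $\mu^X\sim\mu^B$. Otherwise $\mu^X\perp\mu^B$. In the first case $X=\overline B+J\varphi$ for an $\mathcal F^X$-adapted process $\varphi$, and*
$$\frac{d\mu^X}{d\mu^B}(X)=\exp\Big(\int_0^T\varphi_t\,dX_t-\frac12\int_0^T\varphi_t^2\,dt\Big).$$

**Corollary 2.8.** *Let $G$ be any log-concave process with the covariance of fBm, $H\in(\frac12,1)$.*

*(i) The filtrations of $X$ and $\overline B$ coincide.*

*(ii) If $H>\frac34$, then $X$ is a semimartingale in its own filtration and $\mu^X\sim\mu^B$. If $H\le\frac34$, then $X$ is not a semimartingale and $\mu^X\perp\mu^B$.*

*(iii) If $H>\frac23$, then $\mu^X\sim\mu^{B+B^H}$. For each $H\le\frac23$ there is such a $G$ for which $\mu^X$ is singular to every Gaussian measure.*

The last statement shows that Theorem 2.5 cannot be reduced to the Gaussian case by a change of measure.

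### 2.4. Processes with drift

The next result concerns an arbitrary signal, for example a bounded one, observed in mixed non-Gaussian noise.

**Corollary 2.9.** *Let $G$ be as in Theorem 2.5. Let $u$ be a centered $\mathsf H$-valued random vector, independent of $(B,G)$, with $\mathbb Ee^{\varepsilon|u|^2}<\infty$ for some $\varepsilon>0$. Then the conclusions of Theorem 2.3 hold for $Y=Ju+B+G$.*

## 3. Notation and auxiliary results

We write $P_E$ for multiplication by $\mathbf 1_E$, and $P_t=P_{[0,t]}$. Operators on $\mathsf H_n$ are extended by zero to $\mathsf H$. For a differentiable function $F$ on $C_0$, the derivative in the direction $Jv$ is denoted by $\partial_vF$. If $F$ is scalar, $\nabla F\in\mathsf H$ is defined by $\langle\nabla F,v\rangle=\partial_vF$.

### 3.1. Bounded step signals

Fix $n$, and omit it from the notation where no confusion can arise. Let $\nu$ be the law of $h=h_n$. For $x\in C_0$ define the probability measure
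$$\nu_{t,x}(dy)\propto\exp\Big(\int_0^ty(s)\,dx_s-\frac12\int_0^ty^2(s)\,ds\Big)\nu(dy). \tag{3.1}$$
The first integral is a finite sum. By Bayes' formula, $\nu_{t,X^n}$ is the conditional law of $h$ given $\mathcal F^n_t$.

Let $\hat h_t(x)$ and $A_t(x)$ be the mean and covariance of $\nu_{t,x}$. With $\bar y=y-\hat h_t(x)$, put
$$b_t(x)=\int y(t)\,d\nu_{t,x},\qquad \gamma_t(x)=\int\bar y(t)\,\bar y\,d\nu_{t,x},\qquad \Theta_t(x)=\int\bar y(t)\,\bar y\otimes\bar y\,d\nu_{t,x}.$$
These functions are smooth in $x$. For fixed $n$, each of their derivatives is bounded uniformly in $(t,x)$. Differentiation of (3.1) gives
$$\partial_v\hat h_t=A_tP_tv,\qquad \partial_vb_t=\langle\gamma_t,P_tv\rangle,\qquad \partial_v\gamma_t=\Theta_tP_tv. \tag{3.2}$$

By Picard iteration and Gronwall's lemma, the map $x\mapsto x-\int_0^\cdot b_s(x)\,ds$ has a causal inverse $\Psi=\Psi_n$ on $C_0$, of class $C^1$ with bounded derivative. The innovation is $W^n=X^n-\int_0^\cdot b_s(X^n)\,ds$, so $X^n=\Psi_n(W^n)$.

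At $x=X^n$, the filtering equations [26, Chapter 8] read
$$d\hat h_t=\gamma_t\,dW^n_t,\qquad dA_t=\Theta_t\,dW^n_t-\gamma_t\otimes\gamma_t\,dt .$$
Consequently $Q_t=\int_0^t\gamma_s\otimes\gamma_s\,ds$, and
$$M=\operatorname{Cov}(h)+\int_0^T\Theta_t\,dW^n_t,\qquad \mathbb E(Q_T-Q_t\mid\mathcal F^n_t)\le A_t. \tag{3.3}$$

### 3.2. Inequalities in Schatten classes

All constants in this subsection are independent of the dimension. We use three known facts, valid for $1<q<\infty$.

*Macaev's theorem* [17, Chapter III]. If $\Gamma$ has a square integrable kernel $\gamma(t,s)$, and $\mathcal T\Gamma$ has the kernel $\gamma(t,s)\mathbf 1_{\{s\le t\}}$, then
$$\|\mathcal T\Gamma\|_q\le c_q\|\Gamma\|_q. \tag{3.4}$$

*The noncommutative Stein inequality* [29, Theorem 2.3]. Let $\beta_t\in\mathsf H_n$ be bounded and measurable, and let $\hat\beta_t=\mathbb E(\beta_t\mid\mathcal F^n_t)$. Then
$$\mathbb E\operatorname{tr}\Big(\int_0^T\hat\beta_t\otimes\hat\beta_t\,dt\Big)^{q/2}\le C_q\,\mathbb E\operatorname{tr}\Big(\int_0^T\beta_t\otimes\beta_t\,dt\Big)^{q/2}. \tag{3.5}$$
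The cited statement concerns finite sums, and (3.5) follows by approximation with step functions.

*Decoupling.* The space $\mathfrak S_q$ is UMD (see [29]). Hence Garling's theorem [16] gives, for $1<r<\infty$ and a bounded progressive matrix process $N$,
$$\mathbb E\Big\|\int_0^TN_t\,dW'_t\Big\|_q^r\le C_{q,r}\,\mathbb E\Big\|\int_0^TN_t\,dW^n_t\Big\|_q^r, \tag{3.6}$$
where $W'$ is a Brownian motion independent of $\mathcal F^n_T$.

**Lemma 3.1.** *For $p\ge1$, $r>1$ and $N$ as above,*
$$\mathbb E\Big\|\int_0^TN_t^*N_t\,dt\Big\|_p^{r/2}\le C_{p,r}\,\mathbb E\Big\|\int_0^TN_t\,dW^n_t\Big\|_{2p}^r .$$

*Proof.* Given $N$, the matrix $U=\int N\,dW'$ is Gaussian, and $\int N^*N\,dt=\mathbb E(U^*U\mid N)$. By Jensen's inequality and the equivalence of Gaussian moments,
$$\Big\|\int N^*N\,dt\Big\|_p\le\mathbb E(\|U\|_{2p}^2\mid N)\le C\,\mathbb E(\|U\|_{2p}^r\mid N)^{2/r}.$$
Now apply (3.6). ∎

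The next lemma reduces (2.3) to a bound on the error covariance. Its proof is Fefferman's duality argument, in the noncommutative form found in [29] and [20].

**Lemma 3.2.** *Let $p>1$, and let $\Xi\ge0$ be a random operator on $\mathsf H_n$ with $A_t\le\mathbb E(\Xi\mid\mathcal F^n_t)$ for all $t$. Then, for every orthogonal projection $\Pi$ in $\mathsf H_n$,*
$$\mathbb E\|\Pi M\Pi\|_p^p\le C_p\,\mathbb E\|\Pi\,\Xi\,\Pi\|_p^p .$$

*Proof.* We take $\Pi=I$. In general, replace $\gamma_t$ by $\Pi\gamma_t$ and compress all operators. The term $A_T$ is bounded by Jensen's inequality, so it remains to bound $\mathcal I=\mathbb E\operatorname{tr}Q_T^p$, which is finite.

Put $\beta_t=Q_T^{p-1}\gamma_t$, $\alpha=p/(2p-1)\in(\frac12,1)$ and $R_t=\varepsilon I+\int_0^t\hat\beta_s\otimes\hat\beta_s\,ds$. Since $\int\beta\otimes\beta\,dt=Q_T^{2p-1}$, inequality (3.5) with $q=2\alpha$ gives
$$\lim_{\varepsilon\to0}\mathbb E\operatorname{tr}R_T^\alpha\le C\mathcal I .$$
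As $\gamma$ is adapted, $\mathcal I=\mathbb E\int\langle\gamma_t,\hat\beta_t\rangle\,dt$. Therefore
$$\mathcal I^2\le\mathbb E\int_0^T\langle R_t^{\alpha-1}\hat\beta_t,\hat\beta_t\rangle\,dt\ \cdot\ \mathbb E\int_0^T\langle R_t^{1-\alpha}\gamma_t,\gamma_t\rangle\,dt .$$
The first factor is at most $\alpha^{-1}\mathbb E\operatorname{tr}R_T^\alpha$.

The process $U_t=R_t^{1-\alpha}$ is adapted and Lipschitz in $t$. It is increasing because $x\mapsto x^{1-\alpha}$ is operator monotone. By integration by parts and (3.3), the second factor equals
$$\mathbb E\operatorname{tr}(U_0Q_T)+\mathbb E\int_0^T\operatorname{tr}\big(\dot U_t(Q_T-Q_t)\big)\,dt\le\mathbb E\operatorname{tr}(U_T\Xi).$$
Let $p'=p/(p-1)$, so that $(1-\alpha)p'=\alpha$. Hölder's inequality bounds the last expression by $(\mathbb E\operatorname{tr}R_T^\alpha)^{1/p'}(\mathbb E\|\Xi\|_p^p)^{1/p}$. Letting $\varepsilon\to0$, we obtain $\mathcal I^2\le C\,\mathcal I^{1+1/p'}(\mathbb E\|\Xi\|_p^p)^{1/p}$, which is the claim. ∎

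### 3.3. Log-concave measures

The KLS theorem of Bizeul, Klartag and Lehec [4, Theorem 1.1], which builds on a criterion of Song and Zhang, states the following (see also [2]). There is a universal constant $\kappa\ge1$ such that, for every log-concave vector $Y$ in any finite dimension and every locally Lipschitz $f$ with $f(Y)\in L^2$,
$$\operatorname{Var}f(Y)\le\kappa\,\|\operatorname{Cov}Y\|\ \mathbb E|\nabla f(Y)|^2. \tag{3.7}$$
In particular, if $Y$ is centered with identity covariance, then for every matrix $N$,
$$\operatorname{Var}\langle NY,Y\rangle\le4\kappa\|N\|_2^2. \tag{3.8}$$
We also use the standard facts that a real log-concave variable of unit variance has exponential tails and a density bounded by $1$.

**Lemma 3.3.** *Let $Y$ be centered and log-concave, let $\ell$ be a linear functional, and let $E_1,E_2$ be linear maps. Then*
$$\big\|\mathbb E\,[\ell(Y)\,E_1Y\otimes E_2Y]\big\|_2^2\le4\kappa\,\operatorname{Var}\ell(Y)\,\|\operatorname{Cov}E_1Y\|\,\|\operatorname{Cov}E_2Y\| .$$

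*Proof.* After a linear change of variables, we may assume that $\operatorname{Cov}Y=I$. Call the matrix on the left $N$. Then $\|N\|_2^2=\mathbb E[\ell(Y)\langle E_1^*NE_2Y,Y\rangle]$. Apply the Cauchy–Schwarz inequality and (3.8). ∎

Let $h$ be a bounded log-concave vector in $\mathbb R^d$, and let $\mathbf B$ be an independent Brownian motion in $\mathbb R^d$. Let $\Sigma_s$ be the conditional covariance of $h$ given $(s'h+\mathbf B_{s'})_{s'\le s}$. This is Eldan's stochastic localization [14]. The conditional laws are log-concave, and
$$d\Sigma_s=\sum_iN_{i,s}\,d\mathbf W^i_s-\Sigma_s^2\,ds,\qquad \|\Sigma_s\|\le1/s. \tag{3.9}$$
Here $\mathbf W$ is the innovation, and $(N_{i,s})_{jl}$ is the conditional third central moment of the coordinates $i,j,l$. The bound in (3.9) is the Brascamp–Lieb inequality [7].

The next lemma uses the trace potentials of Lee and Vempala [25] and the two-stage argument of Chen [9].

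**Lemma 3.4.** *Let $q\ge2$ be an integer, and let $D$ be a positive definite matrix with $\|D^{-2}\|\le a$ and $\|D\Sigma_0D\|_q\le a$. Then, for every $k\ge1$,*
$$\sup_{s\le1}\mathbb E\|D\Sigma_sD\|_q^k\le C(q,k,a).$$

*Proof.* Put $U=D\Sigma_sD$ and $\phi_s=1+\operatorname{tr}U^q$. Work in an eigenbasis of $U$, with eigenvalues $u_j$. The second derivative of $\operatorname{tr}U^q$ in a symmetric direction $N$ is
$$q\sum_{i=0}^{q-2}\operatorname{tr}(U^iNU^{q-2-i}N)\le2q^2\sum_ju_j^{q-2}\sum_{l:\,u_l\le u_j}N_{jl}^2 .$$
Lemma 3.3 gives, for each $j$,
$$\sum_i\sum_{l:\,u_l\le u_j}(DN_{i,s}D)_{jl}^2\le4\kappa\,u_j^2\,\|\Sigma_s\|. \tag{3.10}$$
The term $-\Sigma_s^2\,ds$ contributes a nonpositive drift. Hence the drift of $\phi$ is at most $4\kappa q^2\|\Sigma_s\|\phi_s$. The terms $l=j$ in (3.10) and the triangle inequality give $d\langle\phi\rangle_s\le4\kappa q^2\|\Sigma_s\|\phi_s^2\,ds$. It follows that, for real $k\ge1$,
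$$\text{the drift of }\phi^k\text{ is at most }4\kappa q^2k^2\|\Sigma_s\|\,\phi_s^k. \tag{3.11}$$

Let $a_1=1+a^q\ge\phi_0$ and $\tau=\inf\{s:\phi_s\ge2a_1\}$. Before $\tau$ we have $\|\Sigma_s\|\le a\|U\|\le2aa_1$. Thus $\mathbb E\phi^k_{s\wedge\tau}\le a_1^ke^{Ck^2s}$, with $C=C(q,a)$. The choice $k=s^{-1/2}$ gives
$$\mathbb P(\tau\le s)\le e^C\,2^{-1/\sqrt s},\qquad s\le1 .$$
So every negative moment of $\tau$ is bounded in terms of $q$, $a$ and its order.

Now fix $k$ and put $\theta=4\kappa q^2k^2$. By (3.9) and (3.11), $s^{-\theta}\phi_s^k$ is a supermartingale for $s>0$. Therefore $\mathbb E\phi_s^k\le(2a_1)^k(1+\mathbb E\tau^{-\theta})$ for $s\le1$. ∎

### 3.4. Construction of the innovation

We prove Proposition 2.1 together with the following lemma. The first step is the dyadic argument familiar from stochastic sewing [24].

**Lemma 3.5.** *Let $K\in\mathfrak S_p$, and let $(h_n)$ be a regularization with $\sup_n\|\operatorname{Cov}h_n\|_p<\infty$. Then $(X^n,W^n)\to(X,\overline B)$ uniformly in probability.*

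*Proof of Proposition 2.1 and Lemma 3.5.* **Step 1.** Let $V^k_t$ be the sum in (2.2). Passing from $k$ to $k+1$ changes the term of $[s,s']$ by
$$\mathbb E(G_{s'}-G_{s^*}\mid\mathcal F^X_{s^*})-\mathbb E(G_{s'}-G_{s^*}\mid\mathcal F^X_s),$$
where $s^*$ is the midpoint. These changes are orthogonal, and each has variance at most $\operatorname{Var}(G_{s'}-G_{s^*})$. Moreover,
$$\sum_{[s,s']\in\mathcal D_k}\operatorname{Var}(G_{s'}-G_s)=T2^{-k}\operatorname{tr}(\Pi_kK\Pi_k)\le T2^{-k/p}\|K\|_p=:\varepsilon_k^2 .$$
Hence $V^k_t$ converges in $L^2$ to some $V_t$. If $t$ is a point of $\mathcal D_k$, then
$$\|V_t-V_t^k\|_{L^2}\le\sum_{j>k}\varepsilon_j. \tag{3.12}$$
The same decomposition gives $\big(\sum_{\mathcal D_k}\mathbb E(V_{s'}-V_s)^2\big)^{1/2}\le\sum_{j\ge k}\varepsilon_j\to0$. Put $\overline B_t=X_t-V_t$ at dyadic times.

Estimate (3.12) involves only variances. It therefore applies to the signals $Jh_n$, uniformly in $n$. For these signals the limit is $\int_0^tb_s\,ds$, because $\hat h$ is continuous.

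**Step 2.** Clearly $X^n\to X$ uniformly in probability. We claim that, for dyadic $s$ and bounded $\sigma(G)$-measurable $U$,
$$\mathbb E(U\mid\mathcal F^n_s)\to\mathbb E(U\mid\mathcal F^X_s)\quad\text{in }L^1. \tag{3.13}$$
Choose a bounded continuous function $\psi$ of finitely many dyadic coordinates in $[0,s]$ with $\mathbb E|\mathbb E(U\mid\mathcal F^X_s)-\psi(X)|\le\varepsilon$.

The process $X^{(n)}=B+J\dot G_n$ is the polygonal interpolation of $X$ plus Brownian bridges. The bridges are independent of the pair formed by $G$ and this interpolation. By Jensen's inequality, for large $n$,
$$\sup_\chi\ \mathbb E\big[(U-\psi(X^{(n)}))\,\chi(X^{(n)})\big]\le\varepsilon,$$
where $\chi$ ranges over the Borel functions of the path on $[0,s]$ with $|\chi|\le1$.

By the Cameron–Martin formula, the total variation distance between the laws of $(G,X^{(n)})$ and $(G,X^n)$ is at most $\mathbb E(1\wedge|h_n-\dot G_n|)$, which tends to zero. Hence $\limsup_n\mathbb E|\mathbb E(U\mid\mathcal F^n_s)-\psi(X^n)|\le\varepsilon$. Since $\psi(X^n)\to\psi(X)$ in $L^1$, this proves (3.13).

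**Step 3.** The increments of $Jh_n$ converge in probability to those of $G$ and have bounded variances, so they converge in $L^1$. By (3.13) and truncation, for fixed $k$ the sum $V^k_t$ formed for $X^n$ converges to the one formed for $X$. With (3.12), this gives $W^n_t\to\overline B_t$ in probability at dyadic times.

All $W^n$ have the Wiener law, so they converge uniformly in probability to a continuous extension of $\overline B$. This extension is $\mathcal F^X$-adapted. The independence of $W^n_t-W^n_s$ from $\mathcal F^n_s$ passes to the limit, so $\overline B$ is an $\mathcal F^X$-Brownian motion.

Finally, a regularization as in the lemma always exists: take $h_n=\dot G_n\mathbf 1_{\{|\dot G_n|\le R_n\}}$ with $R_n$ large. ∎

## 4. Proof of Theorem 2.3

We show that $X^n_t$ is close to a function of finitely many values of $W^n$, uniformly in $n$, and then pass to the limit. Obtaining strong solutions from compactness of Wiener functionals is an idea from [12] and [27].

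The difficulty here is that we have no uniform moment bound for the derivative of $\Psi_n$. We therefore cut off with a functional $Z$ that controls this derivative. The gradient of $Z$ is in turn controlled by the quadratic variation of the martingale $A+Q$.

Increasing $p$ preserves (2.3), so we take $p$ to be an integer. Since $\operatorname{Cov}h_n=\mathbb EM_n$, Lemma 3.5 applies. By Hölder's inequality, $\|\Pi_k^\perp M\|_p^2\le\|\Pi_k^\perp M\Pi_k^\perp\|_p\|M\|_p$. Hence
$$\lim_{k\to\infty}\sup_n\mathbb E\|\Pi_k^\perp M_n\|_p^r=0. \tag{4.1}$$

Throughout this section $m=4k$. If $v\perp\mathsf H_m$, then $P_tv$ has zero integral over every interval of $\mathcal D_m$ except the one containing $t$. It follows that
$$|\Pi_kP_tv|\le2^{-(m-k)/2}|v|=2^{-3k/2}|v|,\qquad v\perp\mathsf H_m. \tag{4.2}$$

### 4.1. The derivative of the solution map

For $x\in C_0$ define operators on $\mathsf H$ and a functional by
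$$\Gamma v(t)=\langle\gamma_t(x),v\rangle,\qquad Lv(t)=\langle\gamma_t(x),P_tv\rangle,\qquad Z(x)=\|\Gamma\|_{2p}^{2p}.$$
Then $L=\mathcal T\Gamma$ and $\Gamma^*\Gamma=Q_T$. Thus $Z=\operatorname{tr}Q_T^p$ is of class $C^1$ with bounded derivative, and $Z(X^n)\le\|M_n\|_p^p$.

By (3.2), every $C^1$ function $F$ satisfies
$$\nabla(F\circ\Psi)=\big((I-L^*)^{-1}\nabla F\big)\circ\Psi. \tag{4.3}$$

**Lemma 4.1.** *On the set $\{Z\le R\}$,*
$$\|(I-L)^{-1}\|\le C,\qquad \|L\Pi_m^\perp\|\le C\big(2^{-k}+1\wedge\|\Pi_k^\perp Q_T\Pi_k^\perp\|_p^{1/2}\big),$$
*where $C$ depends only on $p$ and $R$.*

*Proof.* The measure $\omega(E)=\operatorname{tr}(P_EQ_T^p)$ on $[0,T]$ has no atoms and has mass $Z$. By (3.4) and Jensen's inequality,
$$\|LP_E\|^{2p}\le c_{2p}^{2p}\|\Gamma P_E\|_{2p}^{2p}=c_{2p}^{2p}\operatorname{tr}(P_EQ_TP_E)^p\le c_{2p}^{2p}\,\omega(E).$$
Divide $[0,T]$ into $N=\lceil(2c_{2p})^{2p}R\rceil$ intervals $E_i$ of equal $\omega$-measure. Then $L_0=\sum_iP_{E_i}LP_{E_i}$ has norm at most $\frac12$. The operator $L_1=L-L_0$ is strictly block triangular and has norm at most $C$. Therefore
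$$(I-L)^{-1}=\sum_{j<N}\big((I-L_0)^{-1}L_1\big)^j(I-L_0)^{-1},$$
which proves the first bound.

For the second, write $Lv(t)=\langle\Pi_k^\perp\gamma_t,P_tv\rangle+\langle\Pi_k\gamma_t,\Pi_kP_tv\rangle$. By (3.4) and (4.2),
$$\|L\Pi_m^\perp\|\le c_{2p}\|\Gamma\Pi_k^\perp\|_{2p}+2^{-3k/2}\|\Gamma\Pi_k\|_2 .$$
It remains to note that $\|\Gamma\Pi_k^\perp\|_{2p}^2=\|\Pi_k^\perp Q_T\Pi_k^\perp\|_p\le R^{1/p}$ and $\|\Gamma\Pi_k\|_2\le2^{k/2}\|\Gamma\|$. ∎

### 4.2. The gradient of the cutoff

With $\Theta_t$ evaluated at $X^n$, put
$$\Lambda=\Big\|\int_0^T\Theta_t^2\,dt\Big\|_p^{1/2},\qquad \Lambda_k=\Big\|\int_0^T\Theta_t\Pi_k^\perp\Theta_t\,dt\Big\|_p^{1/2}.$$
Apply Lemma 3.1 to $\Theta$ and to $\Pi_k^\perp\Theta$. By (3.3), the stochastic integrals are $M-\mathbb EM$ and $\Pi_k^\perp(M-\mathbb EM)$. So (2.3) and (4.1) give
$$\sup_n\mathbb E\Lambda^r<\infty,\qquad \lim_{k\to\infty}\sup_n\mathbb E\Lambda_k^r=0. \tag{4.4}$$

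**Lemma 4.2.** *At $x=X^n$, on the event $\{Z\le R\}$,*
$$|\nabla Z|\le C\Lambda,\qquad |\Pi_m^\perp\nabla Z|\le C(2^{-k}\Lambda+\Lambda_k),$$
*where $C$ depends only on $p$ and $R$.*

*Proof.* We have $|\partial_vZ|\le2p\|\Gamma\|_{2p}^{2p-1}\|\partial_v\Gamma\|_{2p}$. By (3.2),
$$\|\partial_v\Gamma\|_{2p}^2=\Big\|\int_0^T\Theta_t\,(P_tv\otimes P_tv)\,\Theta_t\,dt\Big\|_p .$$
Let $|v|=1$. Then $P_tv\otimes P_tv\le I$, which gives the first bound. If also $v\perp\mathsf H_m$, then (4.2) gives
$$P_tv\otimes P_tv\le2\cdot2^{-3k}I+2\Pi_k^\perp,$$
and the second bound follows. ∎

### 4.3. Compactness

Fix a dyadic $t$ and a smooth injective function $f:\mathbb R\to[-1,1]$ with $|f'|\le1$. Given $\varepsilon>0$, choose $R$ with $\sup_n\mathbb P(Z(X^n)>R/2)\le\varepsilon$. Let $\chi$ be smooth, with values in $[0,1]$, equal to $1$ on $[0,R/2]$ and to $0$ on $[R,\infty)$. Define
$$F(x)=f(x_t)\chi(Z(x)),\qquad F_n=F\circ\Psi_n .$$
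Then $\mathbb E|f(X^n_t)-F_n(W^n)|\le\varepsilon$, and $\nabla F$ vanishes outside $\{Z\le R\}$.

For large $k$ we have $\Pi_m^\perp\mathbf 1_{[0,t]}=0$. Also,
$$\Pi_m^\perp(I-L^*)^{-1}=\Pi_m^\perp+(L\Pi_m^\perp)^*(I-L^*)^{-1}.$$
Combining these facts with (4.3), Lemmas 4.1 and 4.2, and $Q_T\le M$, we get
$$|\nabla F_n(W^n)|\le C(1+\Lambda),$$
$$|\Pi_m^\perp\nabla F_n(W^n)|\le C\Lambda_k+C(1+\Lambda)\big(2^{-k}+1\wedge\|\Pi_k^\perp M_n\Pi_k^\perp\|_p^{1/2}\big).$$
Since $r>1$, Hölder's inequality, (2.3) and (4.4) yield
$$\sup_n\mathbb E|\nabla F_n(W^n)|<\infty,\qquad \lim_{k\to\infty}\sup_n\mathbb E|\Pi_m^\perp\nabla F_n(W^n)|=0. \tag{4.5}$$

Write $W^n=J\mathsf z_n+\beta$, where $J\mathsf z_n$ interpolates $W^n$ on $\mathcal D_m$. Then $\mathsf z_n$ is standard Gaussian in $\mathsf H_m$ and independent of the bridge process $\beta$. Put $g_n(z)=\mathbb EF_n(Jz+\beta)$.

We use the rotation argument of Maurey and Pisier [28]. Let $\beta'$ be an independent copy of $\beta$, and let $\beta_\theta=\beta\cos\theta+\beta'\sin\theta$. The process $d\beta_\theta/d\theta$ is a copy of $\beta$ independent of $(\mathsf z_n,\beta_\theta)$. Given this pair, the $\theta$-derivative of $F_n(J\mathsf z_n+\beta_\theta)$ is therefore centered Gaussian, with standard deviation $|\Pi_m^\perp\nabla F_n(J\mathsf z_n+\beta_\theta)|$. Integration over $[0,\pi/2]$ gives
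$$\mathbb E|F_n(W^n)-g_n(\mathsf z_n)|\le\sqrt{\pi/2}\ \mathbb E|\Pi_m^\perp\nabla F_n(W^n)| .$$
By (4.5), we can fix $m$ so that
$$\mathbb E|f(X^n_t)-g_n(\mathsf z_n)|\le2\varepsilon\qquad\text{for all }n. \tag{4.6}$$

The functions $g_n$ are defined on the fixed finite-dimensional space $\mathsf H_m$. They satisfy $|g_n|\le1$ and, by (4.5), $\sup_n\mathbb E|\nabla g_n(\mathsf z_n)|<\infty$. By Rellich's theorem, a subsequence converges to some $g$ in $L^1$ of the Gaussian measure.

By Lemma 3.5, $\mathsf z_n$ converges in probability to the corresponding vector $\mathsf z$ built from $\overline B$. All these vectors have the same law, so approximation of $g$ by continuous functions shows that $g(\mathsf z_n)\to g(\mathsf z)$ in $L^1$. Thus (4.6) gives $\mathbb E|f(X_t)-g(\mathsf z)|\le2\varepsilon$.

### 4.4. Conclusion

Since $\varepsilon$ is arbitrary, $X_t$ is $\mathcal F_T^{\overline B}$-measurable. The increments of $\overline B$ after $t$ are independent of $\mathcal F^X_t$. Hence
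$$X_t=\mathbb E(X_t\mid\mathcal F_T^{\overline B})=\mathbb E(X_t\mid\mathcal F_t^{\overline B}).$$
By continuity of the paths, $\mathcal F^X_t=\mathcal F^{\overline B}_t$ for all $t$.

Write $X=\Psi_\infty(\overline B)$ with $\Psi_\infty$ Borel. The processes $W^n$ have a common law and converge to $\overline B$, so Lusin's theorem gives $\Psi_\infty(W^n)\to X$ in probability. Also $\Psi_n(W^n)=X^n\to X$. Thus $\Psi_n-\Psi_\infty\to0$ in Wiener measure, which is (2.4). The last assertion of the theorem is Itô's representation theorem. ∎

## 5. Proof of Theorem 2.5

In both cases we construct a regularization, a deterministic operator $0\le S\in\mathfrak S_q$ with $q=2p$, and random variables $\zeta_n$ such that
$$A^n_t\le\zeta_nS_n\ \text{ for all }t,\qquad S_n=\Pi_nS\Pi_n,\qquad \sup_n\mathbb E\zeta_n^k<\infty\ \text{ for all }k. \tag{5.1}$$
This suffices. Indeed, Lemma 3.2 applies with $\Xi=\zeta_nS_n$, and $\|\Pi_k^\perp S_n\Pi_k^\perp\|_q\le\|\Pi_k^\perp S\Pi_k^\perp\|_q\to0$. So (2.3) holds with both exponents equal to $q$. We may assume that $p$ is an integer.

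### 5.1. Log-concave signals

Let $h_n$ have the law of $\dot G_n$ conditioned on a ball whose probability is at least $\frac12$ and tends to $1$. Couple the two vectors so that they agree when $\dot G_n$ lies in the ball. Then $h_n$ is bounded and log-concave, and $\mathbb E\,h_n\otimes h_n\le2\Pi_nK\Pi_n$.

Let $S=(K+K_0)^{1/2}$, where $K_0$ is any injective positive operator of trace class. Put $D=S_n^{-1/2}$ on $\mathsf H_n$.

**Step 1: the terminal time.** The operator $U=D\Pi_nS^{1/2}$ satisfies $UU^*=I$ on $\mathsf H_n$, and $D\operatorname{Cov}(h_n)D\le2USU^*$. Lemma 3.4 therefore applies with $a=2\|S\|_q$. By (3.1), $A_T$ has the same law as $\Sigma_1$. By Doob's inequality, all moments of
$$\alpha_n=1+\sup_t\mathbb E\big(\|DA_TD\|\mid\mathcal F^n_t\big)$$
are bounded in $n$. Moreover, $\mathbb E(A_T\mid\mathcal F^n_t)\le\alpha_nS_n$.

**Step 2: earlier times.** We claim that
$$A_t\le(1+\kappa\|A_t\|)\,\mathbb E(A_T\mid\mathcal F^n_t). \tag{5.2}$$
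This is a form of the maximal correlation bound of Klartag and Ordentlich [22], and we include the argument.

Work conditionally on $\mathcal F^n_t$. The law of $h$ is then log-concave, with Poincaré constant at most $\rho=\kappa\|A_t\|$. Let $\ell=\langle w,h-\hat h_t\rangle$, and let $g$ be its conditional expectation given the observations after $t$. Put $\phi(y)=\mathbb E(g\mid h=y)$.

By the Cameron–Martin formula, the derivative of $\phi$ in a direction $v$ equals $\mathbb E(g\int_t^Tv\,dB\mid h=y)$. Hence $|\nabla\phi(y)|^2\le\operatorname{Var}(g\mid h=y)$, and the Poincaré inequality gives $\mathbb E\phi^2\le\rho\,(\mathbb Eg^2-\mathbb E\phi^2)$. Since $\mathbb Eg^2=\mathbb E\,\ell\phi$, the Cauchy–Schwarz inequality yields $\mathbb Eg^2\le\frac\rho{1+\rho}\mathbb E\ell^2$. Thus $\mathbb E(\ell-g)^2\ge\mathbb E\ell^2/(1+\rho)$, which is (5.2).

Both sides of (5.2) are continuous in $t$. Consequently, almost surely for all $t$,
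$$A_t\le(1+\kappa\|A_t\|)\,\alpha_nS_n. \tag{5.3}$$

**Step 3: the operator norm.** Let $\beta_n=\sup_t\mathbb E(\langle S_n^qh_n,h_n\rangle\mid\mathcal F^n_t)$. Expand in an eigenbasis of $S_n$, and use Minkowski's inequality and the equivalence of moments for log-concave variables. This gives
$$\|\langle S_n^qh_n,h_n\rangle\|_{L^k}\le C_k\|K\|\operatorname{tr}S^q .$$
So all moments of $\beta_n$ are bounded in $n$.

Let $\delta=1/(2\kappa\alpha_n)$, and let $E$ be the spectral projection of $S_n$ for $[0,\delta]$. By positivity of $A_t$ and (5.3),
$$\|A_t\|\le\|EA_tE\|+\operatorname{tr}(E^\perp A_t)\le(1+\kappa\|A_t\|)\alpha_n\delta+\delta^{-q}\operatorname{tr}(S_n^qA_t)\le\tfrac12+\tfrac12\|A_t\|+\delta^{-q}\beta_n .$$
Hence $\sup_t\|A_t\|\le1+2(2\kappa\alpha_n)^q\beta_n$. Substitution into (5.3) proves (5.1).

### 5.2. Random series

For a vector $\eta$ put $\Upsilon(\eta)=\sum_j\eta_j^2\mathbf 1_{\{|\eta_j|>1\}}$. The first step of the next proof is the Gaussian decomposition of Bauerschmidt and Bodineau [3].

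**Lemma 5.1.** *Let $\rho_1,\dots,\rho_N$ be compactly supported laws on $\mathbb R$, with $\rho_j([-1,1])>0$ for $j>j_0$. Let $0\le\Omega\le\sigma I$ be a matrix whose principal block on the indices $j>j_0$ has norm at most $\frac12$. For any $\theta\in\mathbb R^N$, the measure*
$$\pi(d\eta)\propto\exp\big(\langle\theta,\eta\rangle-\tfrac12\langle\Omega\eta,\eta\rangle\big)\prod_j\rho_j(d\eta_j)$$
*satisfies $\|\operatorname{Cov}\pi\|\le2+4(1+2\sigma)^2\big(j_0+\int\Upsilon\,d\pi\big)$.*

*Proof.* First suppose that $j_0=0$ and all $\rho_j$ are carried by $[-1,1]$. Put $\Omega'=\frac12I-\Omega$ and $y=\sqrt{\Omega'}\,\eta+\mathsf z$, where $\mathsf z$ is an independent standard Gaussian vector. Given $y$, the coordinates of $\eta$ are independent, so their covariance $C(y)$ is at most $I$.

The negative logarithm of the density of $y$ has Hessian $I-\sqrt{\Omega'}C(y)\sqrt{\Omega'}\ge\frac12I$. For a unit vector $w$, the gradient of $\mathbb E(\langle w,\eta\rangle\mid y)$ is $\sqrt{\Omega'}C(y)w$, whose squared norm is at most $\frac12$. By the Brascamp–Lieb inequality, this conditional expectation has variance at most $1$. Hence $\operatorname{Cov}\pi\le2I$.

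In general, let $F\supseteq F_0=\{j\le j_0\}$ and $z\in\mathbb R^F$. Define $\pi_{F,z}$ by replacing $\rho_j$ with $\delta_{z_j}$ for $j\in F$, and with $\rho_j$ conditioned on $[-1,1]$ for $j\notin F$. By the first case, $\operatorname{Cov}\pi_{F,z}\le2I$. Differentiation in $z$ then shows that the mean $\mathsf m(F,z)$ of $\pi_{F,z}$ is $(1+2\sigma)$-Lipschitz in $z$.

The measure $\pi_{F_0,0}$ is a mixture of measures $\pi_{F,z'}$ with $z'\in[-1,1]^F$. Therefore
$$|\mathsf m(F,z)-\mathsf m(F_0,0)|\le(1+2\sigma)\big(|z|+\sqrt{\#F}\big).$$
Now condition $\pi$ on the set $F=F_0\cup\{j:|\eta_j|>1\}$ and on $z=(\eta_j)_{j\in F}$. The conditional law is $\pi_{F,z}$, and both $|z|^2$ and $\#F$ are at most $j_0+\Upsilon(\eta)$. The law of total variance completes the proof. ∎

In case (b) put
$$\eta_j=\lambda_j^{1/4}\xi_j,\qquad g_j=\lambda_j^{1/4}e_j,\qquad S=\sum_jg_j\otimes g_j .$$
Then $K\in\mathfrak S_p$ and $S\in\mathfrak S_{2p}$. Also $\Upsilon(\eta)\le\sum_j\lambda_j^p|\xi_j|^{4p}$, which has moments of all orders.

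Choose $j_0$ so that $\|\sum_{j>j_0}g_j\otimes g_j\|\le\frac12$ and $\mathbb P(|\eta_j|\le1)>0$ for $j>j_0$. For sufficiently large $N_n$ and $R_n$, the vectors
$$h_n=\sum_{j\le N_n}\eta_j\mathbf 1_{\{|\eta_j|\le R_n\}}\,\Pi_ng_j$$
form a regularization.

Given $\mathcal F^n_t$, the truncated coefficients have a law of the form in Lemma 5.1, with $\Omega_{ij}=\langle P_t\Pi_ng_i,\Pi_ng_j\rangle$. This matrix is dominated by the Gram matrix of the $g_j$, so the lemma applies with $\sigma=\|S\|$. Thus (5.1) holds with $\zeta_n=C\big(1+\sup_t\mathbb E(\Upsilon(\eta)\mid\mathcal F^n_t)\big)$, by Doob's inequality. ∎

## 6. Proof of Theorem 2.7

### 6.1. Proof of (i)

Let $h$ be bounded and log-concave, with $\Sigma_s$ as in (3.9) and $\|\Sigma_0\|_3\le a$, where $a\ge1$. Put $\psi(s)=\mathbb E\operatorname{tr}\Sigma_s$. Itô's formula gives
$$\psi'(s)=-\mathbb E\operatorname{tr}\Sigma_s^2,\qquad \psi''(s)=2\,\mathbb E\operatorname{tr}\Sigma_s^3-\mathbb E\sum_i\|N_{i,s}\|_2^2 .$$
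In an eigenbasis of $\Sigma_s$, group the third moments according to the index with the largest eigenvalue. Lemma 3.3 then gives $\sum_i\|N_{i,s}\|_2^2\le12\kappa\operatorname{tr}\Sigma_s^3$. By Lemma 3.4 with $D=I$, we have $\psi''\ge-C(a)$ on $[0,1]$. Hence
$$\int_0^1\psi(s)\,ds\ge\operatorname{tr}\Sigma_0-\tfrac12\operatorname{tr}\Sigma_0^2-C(a).$$

By Duncan's formula [13], the mutual information of $h$ and $h+\mathbf B_1$ is $\frac12\int_0^1\psi$. The relative entropy of $h+\mathbf B_1$ with respect to the Gaussian law with the same mean and covariance is therefore
$$\tfrac12\log\det(I+\Sigma_0)-\tfrac12\int_0^1\psi(s)\,ds\le C'(a).$$
Here we used $\log(1+x)\le x-x^2/2+x^3/3$.

Apply this to $\dot G_n$ conditioned on a ball, and let the radius grow. By lower semicontinuity, the relative entropy of $\mu^X$ with respect to $\mu^{\widetilde X}$, both restricted to the points of $\mathcal D_n$, is bounded in $n$. Thus $\mu^X\ll\mu^{\widetilde X}$.

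Since $K$ is bounded, the Cameron–Martin space of $\widetilde X$ is $J\mathsf H$. Both measures are quasi-invariant under shifts from this space. So the set where $d\mu^X/d\mu^{\widetilde X}>0$ is invariant under these shifts, up to null sets. By the Gaussian zero–one law [6, Section 2.5], it has full measure.

### 6.2. Proof of (ii)

We use linear and quadratic tests. Quadratic forms are also used to separate log-concave laws in [5].

Let $\mu$ be a Gaussian measure singular to $\mu^{\widetilde X}$, and restrict all measures to the points of $\mathcal D_n$. Choose linear coordinates in which $X$ has identity covariance and $\mu$ is $N(\mathsf m,\operatorname{diag}(\sigma_i^2))$. Put $\delta_i=\sigma_i^2-1$.

The relative entropy of the restricted $\mu$ with respect to the restricted $\mu^{\widetilde X}$ is
$$\tfrac12|\mathsf m|^2+\tfrac12\sum_i\big(\delta_i-\log(1+\delta_i)\big).$$
By singularity, it is unbounded in $n$. Hence one of the following cases occurs along a subsequence. In each case we give events whose $\mu^X$-probability tends to $1$ and whose $\mu$-probability tends to $0$.

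1. Some $\sigma_i\to\infty$. Take $\{|x_i|\le\sqrt{\sigma_i}\}$.
2. Some $\sigma_i\to0$. Take $\{|x_i-\mathsf m_i|>\sqrt{\sigma_i}\}$, using the bound on log-concave densities.
3. The $\sigma_i$ are bounded and $|\mathsf m|\to\infty$. Take $\{\langle\mathsf m,x\rangle\le|\mathsf m|^2/2\}$.
4. The $\sigma_i$ and $|\mathsf m|$ are bounded, and $s^2=\sum\delta_i^2\to\infty$. Take $\{\sum\delta_i(x_i^2-1)\le s^2/2\}$.

In the last case the statistic has mean $0$ and variance at most $4\kappa s^2$ under $\mu^X$, by (3.8). Under $\mu$ it has mean $s^2+O(1)$ and variance $O(s^2)$. Thus $\mu\perp\mu^X$ in all cases.

### 6.3. Proof of (iii)

The dichotomy follows from (i), (ii) and Shepp's theorem applied to $\widetilde X$.

If $\mu^X\sim\mu^B$, martingale representation and Girsanov's theorem [26, Chapter 7] give an adapted $\varphi$ for which the density formula holds and $X-J\varphi$ is an $\mathcal F^X$-Brownian motion. The difference between this Brownian motion and $\overline B$ is a continuous martingale. Its quadratic variation vanishes by Proposition 2.1, so it is zero. ∎

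## 7. Proof of Corollaries 2.8 and 2.9

### 7.1. Fractional covariance

The operator $K$ has the kernel $H(2H-1)|s-t|^{2H-2}$, and its eigenvalues satisfy $\lambda_j\asymp j^{1-2H}$ (see [11]). So $K\in\mathfrak S_p$ if and only if $p(2H-1)>1$. Theorems 2.5 and 2.7 give all the assertions except two.

**Failure of the semimartingale property.** For $H=\frac34$ this follows from $\mu^X\sim\mu^{B+B^H}$ and [10].

Let $H<\frac34$. Let $\Delta_1,\dots,\Delta_N$ be the increments of $X$ over $N$ equal intervals, and put $V_N=\sum_{i<N}\Delta_i\Delta_{i+1}$. The vector of increments is log-concave, and its covariance has norm $O(1/N)$. Hence, by (3.8),
$$v_N:=\mathbb EV_N=(N-1)(2^{2H-1}-1)(T/N)^{2H},\qquad \operatorname{Var}V_N=O(1/N).$$
Since $1-2H>-\frac12$, we have $V_N/v_N\to1$ in probability.

With probability tending to one, $\max_i|\Delta_i|\le\varepsilon_N:=N^{-1/2}\log^2N$. Consider the simple predictable integrand equal to $v_N^{-1}\Delta_i\mathbf 1_{\{|\Delta_i|\le\varepsilon_N\}}$ on the $(i+1)$st interval. These integrands tend to zero uniformly, while their integrals against $X$ tend to $1$ in probability. This is impossible for a semimartingale.

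**The example for $H\le\frac23$.** Let $e_j$ be the orthonormal eigenfunctions of $K$, and let $\xi_j+1$ be independent standard exponential variables. The process $G=\sum_j\sqrt{\lambda_j}\,\xi_jJe_j$ is log-concave and has the covariance of fBm. It has a continuous version by Kolmogorov's criterion.

The coordinates $x_j=\int e_j\,dx$ are defined as limits in $L^2(\mu^X+\mu^{\widetilde X})$. Under each of the two measures they are independent and have bounded sixth moments. Their third moments are $2\lambda_j^{3/2}$ and $0$, respectively. Since $\sum\lambda_j^3=\infty$, the ratio
$$\sum_{j\le N}\lambda_j^{3/2}x_j^3\Big/\sum_{j\le N}\lambda_j^3$$
tends in probability to $2$ under $\mu^X$ and to $0$ under $\mu^{\widetilde X}$. So $\mu^X\perp\mu^{\widetilde X}$.

By the Feldman–Hájek theorem [6], every Gaussian measure is either equivalent or singular to $\mu^{\widetilde X}$. In the first case it is singular to $\mu^X$ by what we have just shown. In the second case Theorem 2.7(ii) applies. ∎

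### 7.2. Processes with drift

Take $h_n$ and $S_n$ from Section 5. Let $\zeta_n(x)$ be the least number with $A^n_t(x)\le\zeta_n(x)S_n$ for all $t$. By (5.1), the Cameron–Martin formula and Hölder's inequality, for every $k$ and every $l>1$,
$$\mathbb E\,\zeta_n^k(X^n+Jv)\le C_{k,l}\exp\Big(\frac{|v|^2}{2(l-1)}\Big),\qquad v\in\mathsf H. \tag{7.1}$$

The covariance operator of $G+Ju$ differs from $K$ by an operator of trace class. Put $u_n=\mathbf 1_{\{|u|\le n\}}\Pi_nu$. Then $h_n+u_n$ is a regularization of $G+Ju$, with observation $Y^n=X^n+Ju_n$. By (3.2),
$$d_t:=\hat h_t(Y^n)-\hat h_t(X^n)=\int_0^1A_t(X^n+\theta Ju_n)P_tu_n\,d\theta .$$

The error covariance of $h_n+u_n$ is at most the conditional second moment of $h_n+u_n-\hat h_t(Y^n)$. Conditioning first on $\mathcal F^n_t\vee\sigma(u)$, we see that this second moment equals
$$\mathbb E\big(A_t(X^n)+(u_n-d_t)\otimes(u_n-d_t)\mid\mathcal F^{Y^n}_t\big).$$
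It is therefore at most $\mathbb E(\Xi_n\mid\mathcal F^{Y^n}_t)$, where
$$\Xi_n=2\,u_n\otimes u_n+\Big(\zeta_n(X^n)+2\|S\|\,|u|^2\int_0^1\zeta_n^2(X^n+\theta Ju_n)\,d\theta\Big)S_n .$$
By (7.1) with $l$ large, every moment of the coefficient of $S_n$ is bounded in $n$. Also $|\Pi_k^\perp u_n|\le|\Pi_k^\perp u|$, which tends to zero in all moments as $k\to\infty$. Lemma 3.2 now gives (2.3), and Theorem 2.3 applies. ∎
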